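\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hs}[2]{\widetilde H^{#1}(#2)}
\newcommand{\Es}{\mathcal E}
\newcommand{\gap}{\Gamma}
\newcommand{\gs}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt,topsep=4pt}
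\title[A direct proof of the fractional gap asymptotics]{A direct proof of the fractional fundamental gap asymptotics on thin planar convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<s<1$, let $G_s(\theta)$ be the infimum of the diameter-normalized fundamental gap of the restricted fractional Laplacian over planar convex domains with $|\Omega|/(\diam\Omega)^2=\theta$. R.~Chen recently found the leading term of $G_s(\theta)$ as $\theta\downarrow0$, using Mosco convergence, compactness of convex potentials, and a blow-up argument. We give a short proof of the full theorem from the min--max principle. One explicit averaging operator carries trial functions in both directions between a thin convex domain and an interval with a convex potential. The resulting eigenvalue comparison is uniform in the domain, and its proof is the same for every $s$. Chen's theorems on thin rectangles and on limiting shapes follow as well.
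\end{abstract}

\maketitle

\section{Introduction and main results}

For $0<t\le1$ and a bounded open set $\Omega\subset\R^d$, write $\Hs{t}{\Omega}$ for the space of functions in $H^t(\R^d)$ that vanish almost everywhere outside $\Omega$. With $\wh u$ the unitary Fourier transform, put
\[
\Es_t[u]=\int_{\R^d}|\xi|^{2t}|\wh u(\xi)|^2\dd\xi .
\]
This form on $\Hs{t}{\Omega}$ defines the restricted fractional Laplacian. Its eigenvalues are $\lambda_{1,t}(\Omega)\le\lambda_{2,t}(\Omega)\le\cdots$, and its fundamental gap is $\gap_t(\Omega)=\lambda_{2,t}(\Omega)-\lambda_{1,t}(\Omega)$. For $0<s<1$, Chen \cite[Theorem~1.4]{Chen} determined the leading term, as $\theta\downarrow0$, of
\[
G_s(\theta)=\inf\Bigl\{(\diam\Omega)^{2s}\gap_s(\Omega):\ \Omega\subset\R^2\text{ bounded, open, convex},\ \frac{|\Omega|}{(\diam\Omega)^2}=\theta\Bigr\}.
\]
The purpose of this paper is to give a simpler proof of that result, which is Theorem~\ref{thm:main} below.

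\subsection{Earlier work on gaps and thin convex domains}

Lavine \cite{Lavine} showed that constants minimize the Dirichlet gap of $-d^2/dx^2+V$ among convex potentials on an interval. Andrews and Clutterbuck \cite{AC} extended the resulting bound $3\pi^2/(\diam\Omega)^2$ to convex domains in every dimension.

For the Laplacian on a long planar convex domain with height function $h\le1$, Jerison \cite{Jerison} and Grieser and Jerison \cite{GJ} compared the first eigenfunctions with those of $-d^2/dx^2+\pi^2h^{-2}$, uniformly in the domain. The relevant length in their work is the largest $\ell$ such that $h\ge1-\ell^{-2}$ on an interval of length $\ell$, and it can be much smaller than the diameter. See \cite{Beck} for an account and an extension of this method, and \cite{FS} for narrow strips with a fixed profile.

In the fractional case, Ba\~nuelos and Kulczycki \cite{BK} and Dyda and Kulczycki \cite{DK} estimated the gap of doubly symmetric convex domains. The second paper found the order of the gap on thin rectangles, which differs for $s<1/2$, $s=1/2$ and $s>1/2$. Kwa\'snicki \cite{Kwasnicki} proved a lower bound on arbitrary bounded open sets, and Kaleta \cite{Kaleta} treated symmetric single-well potentials on an interval. The sharp constants and the optimization over all convex domains are due to Chen \cite{Chen}, whose proof is the only earlier one known to us.

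\subsection{A uniform comparison and the sharp asymptotics}

Fix $0<s<1$, and set
\[
I=(-\tfrac12,\tfrac12),\qquad \sigma=\min\{s+\tfrac12,1\},\qquad \Lambda=\lambda_{1,s}(I).
\]
Let $q\ge0$ be the $L^2$-normalized eigenfunction belonging to $\Lambda$. For $k\ge0$ define
\[
\Phi(k,\zeta)=(k^2+\zeta^2)^s-|\zeta|^{2s},\qquad
m(k)=\int_\R\Phi(k,\zeta)|\wh q(\zeta)|^2\dd\zeta .
\]
The constants of \cite{Chen}, for $s<1/2$, $s=1/2$ and $s>1/2$ respectively, are
\[
\kappa_s=|\wh q(0)|^2\int_\R\Phi(1,\zeta)\dd\zeta,\qquad
\gamma=|\wh q(0)|^2,\qquad
\beta_s=s\int_\R|\zeta|^{2s-2}|\wh q(\zeta)|^2\dd\zeta .
\]
Given a bounded open interval $J$ and $V\in C(\overline J)$, we write $\lambda_{n,t}(J,V)$ for the eigenvalues of the form $\Es_t[\psi]+\int V\psi^2$ on $\Hs{t}{J}$, and $\gap_t(J,V)$ for its gap. Put
\[
\gs_t=\inf\{\gap_t(I,V):V\in C(\overline I)\text{ convex}\}.
\]
In this notation, Lavine's theorem \cite[Theorem~3.1]{Lavine} states that
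\begin{equation}\label{eq:lavine}
\gs_1=\gap_1(I,0)=3\pi^2 .
\end{equation}

Let $\Omega\subset\R\times I$ be bounded, open and convex, and let $\ell>0$. Denote the horizontal projection of $\Omega$ by $\ell J$, and the length of its vertical section over $\ell x$ by $h(x)$. The \emph{potential of $\Omega$ at scale $\ell$} is
\[
V(x)=\frac{\Lambda\bigl(h(x)^{-2s}-1\bigr)}{m(1/\ell)},\qquad x\in J .
\]
Since $h$ is concave with values in $(0,1]$, this function is convex and nonnegative. When $I\subset J$ and $\eps>0$, we set
\[
J_\eps=\frac{J+\eps I}{1+\eps},\qquad\text{so that}\quad I\subset J_\eps\subset J .
\]
Each endpoint of $J_\eps$ either lies in $J$ or is an endpoint of $I$. Hence, if $V$ is bounded on $I$, then it is bounded on $J_\eps$ and extends continuously to $\overline{J_\eps}$.

\begin{theorem}\label{thm:comparison}
Let $n\ge1$ and $A\ge1$. There are $C,\eps_0>0$ depending only on $s,n,A$, and for each $\eps\in(0,\eps_0)$ a number $\ell_0=\ell_0(s,n,A,\eps)$, with the following property. If $\ell\ge\ell_0$, and if $\Omega$, $J$, $V$ are as above with $I\subset J$ and $V\le A$ on $I$, then
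\[
\left|\frac{\lambda_{n,s}(\Omega)-\Lambda}{m(1/\ell)}-\lambda_{n,\sigma}(J_\eps,V)\right|\le C\eps .
\]
\end{theorem}

The constants do not depend on the length of $J$ or on the size of $V$ outside $I$. We may therefore adapt $\ell$ to the domain, and we shall choose it so that $\{V<1\}=I$. The next estimate shows that the error $C\eps$ is then small compared with the gap.

\begin{proposition}\label{prop:gap}
For each $1/2<t\le1$ there is $c_t>0$ such that $\gap_t(J,V)\ge c_t$ whenever $J\supset I$ is a bounded open interval and $V\in C(\overline J)$ is convex with
\[
\min V=0,\qquad \{x\in J:V(x)<1\}=I .
\]
Moreover, $\gs_t\ge c_t$.
\end{proposition}

From these two statements we deduce the main theorem.

\begin{theorem}[Chen]\label{thm:main}
Let $0<s<1$. Then, as $\theta\downarrow0$,
\[
G_s(\theta)=(1+o(1))
\begin{cases}
\kappa_s\gs_{s+1/2}\,\theta,&0<s<\frac12,\\
3\pi^2\gamma\,\theta\log(1/\theta),&s=\frac12,\\
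3\pi^2\beta_s\,\theta^{2-2s},&\frac12<s<1,
\end{cases}
\]
and the leading constant is positive. It is attained by thin rectangles when $s\ge1/2$. When $s<1/2$, it is attained by thin rectangles exactly if $\gs_{s+1/2}=\gap_{s+1/2}(I,0)$.
\end{theorem}

\subsection{Truncated forms and averaged trial functions}

There are two natural maps between the planar and the one-dimensional problem. A function $v(x,z)$ gives $\psi(x)=\ip{v(x,\cdot)}{q}$, and a function $\psi(x)$ can be multiplied by the ground state of the section over $x$. The obstacle in both directions is regularity in $x$. The first map need not take values in $H^\sigma$, and the second involves the horizontal variation of a moving ground state.

Neither obstacle is present once the symbols are truncated at a fixed horizontal frequency, because the horizontal energies are then bounded forms on $L^2$. To return to the true forms, we contract a trial function slightly toward a point $y\in I$ and average over $y$. The true horizontal energy of the average is at most $(1+\eps)^2$ times the truncated energy of the original function. By convexity, the average remains admissible and its potential energy grows by at most $C\eps$.

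\subsection{Remarks on the two proofs}

\begin{enumerate}
\item \emph{Steps that are avoided.} The proof in \cite{Chen} expands the lowest transverse band, proves a limit formula for mixed products, and establishes compact Mosco convergence. Each of these steps distinguishes three ranges of $s$. It also needs epi-convergence, form cores and spectral convergence for extended-valued potentials on possibly unbounded intervals, and two blow-up arguments. None of this is used here. We extract no subsequences, and every Schr\"odinger operator has a bounded potential on a bounded interval. The three ranges are separated only in the scalar Lemma~\ref{lem:symbol}, while Proposition~\ref{prop:gap} has a nonlocal and a local case.

\item \emph{Ideas taken from \cite{Chen}.} We keep the effective operator, the orientation by minimal width, the splitting of the energy into a transverse and a horizontal part, and the use of the spectral gap and the convexity of the transverse part. The competitors in Section~\ref{sec:upper} are Chen's, and Lemma~\ref{lem:symbol} is a special case of a computation in \cite[Lemma~2.1]{Chen}. We prove everything we need and quote no result of \cite{Chen} in the proofs.

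\item \emph{Other sources.} Our choice of $\ell$ is the fractional version of Jerison's length, and trial functions built from the ground states of the sections are classical \cite{Jerison,Beck}. Contraction followed by mollification is a standard approximation device, used for instance in \cite[Lemma~2.5]{Chen}. What is new here is its quantitative use, with truncated symbols, to obtain both eigenvalue inequalities. Proposition~\ref{prop:gap} is a counterpart of \cite[Proposition~1.2]{Chen}, which is proved there by compactness. Our direct proof is in the spirit of Kwa\'snicki \cite{Kwasnicki} for $t<1$ and of Kirsch and Simon \cite{KS} for $t=1$.

\item \emph{Scope.} Apart from textbook facts, the only external input is \eqref{eq:lavine}. It is also used in \cite{Chen}, and here it serves only to evaluate $\gs_1$. We do not reprove the attainment of $\gs_t$ or the bounds on $\gs_t$ for $t\le1/2$ from \cite{Chen}, which are not part of Theorem~\ref{thm:main}.
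\end{enumerate}

Section~\ref{sec:prelim} contains the elementary estimates and the proof of Proposition~\ref{prop:gap}. Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:comparison}, and Theorem~\ref{thm:main} in Section~\ref{sec:optimization}.

\section{Preliminary spectral and geometric estimates}\label{sec:prelim}

Trial functions are real and extended by zero, and $\norm\cdot$ is the $L^2$ norm. We use three standard facts; see \cite{DPV}. First, $\Hs{t}{\Omega}$ embeds compactly in $L^2$ when $\Omega$ is bounded, so the eigenvalues above are given by the min--max principle. Second, $H^t(\R)$ embeds in $L^\infty(\R)$ for $t>1/2$. Third, for $0<t<1$ there is $b_t>0$ such that $\Es_t[u]=b_t\iint(u(x)-u(y))^2|x-y|^{-1-2t}\dd x\dd y$ on $H^t(\R)$. The last formula gives
\begin{equation}\label{eq:modulus}
\Es_t[u]-\Es_t[|u|]=8b_t\iint_{\R^2}\frac{u_+(x)u_-(y)}{|x-y|^{1+2t}}\dd x\dd y .
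\end{equation}
Thus no first eigenfunction on $I$ changes sign. A two-dimensional first eigenspace would contain a nonzero function of mean zero, so $\gap_s(I)>0$.

A change of variables gives $\gap_s(r\Omega)=r^{-2s}\gap_s(\Omega)$ and
\begin{equation}\label{eq:scaling}
\gap_t(J,V)\ge\gs_t|J|^{-2t}\qquad\text{for every convex }V\in C(\overline J).
\end{equation}

\subsection{The transverse form and the horizontal symbol}

On $\Hs{s}{I}$ consider the nonnegative form $\tau[w]=\Es_s[w]-\Lambda\norm w^2$. For an open interval $S\subset I$ with midpoint $z_S$, let $q_S(z)=|S|^{-1/2}q((z-z_S)/|S|)$. By scaling,
\begin{equation}\label{eq:section}
\tau[w]\ge\Lambda\bigl(|S|^{-2s}-1\bigr)\norm w^2\quad\text{for }w\in\Hs{s}{S},\qquad\text{with equality for }w=q_S .
\end{equation}
We also have
\begin{equation}\label{eq:stability}
\norm{w-\ip wq q}^2\le\frac{\tau[w]}{\gap_s(I)}\quad\text{for }w\in\Hs{s}{I},\qquad
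\norm{q_S-q}^2\le\frac{2\tau[q_S]}{\gap_s(I)} .
\end{equation}
The first inequality comes from the eigenfunction expansion. It implies the second, because $\alpha=\ip{q_S}{q}$ lies in $[0,1]$ and $\norm{q_S-q}^2=2(1-\alpha)\le2(1-\alpha^2)=2\norm{q_S-\alpha q}^2$.

As a function of $k^2$, the symbol $\Phi(k,\zeta)$ is increasing, concave, and zero at the origin. Hence $\Phi(k,\zeta)/k^2$ is nonincreasing in $k$. Together with the subadditivity of $r\mapsto r^s$, this gives
\begin{equation}\label{eq:Phi}
0\le\Phi(k,\zeta)\le\min\{k^{2s},\,sk^2|\zeta|^{2s-2}\}.
\end{equation}
In particular, $m$ is continuous and strictly increasing, with $m(0)=0$. Put
\[
\omega(k)=
\begin{cases}
\kappa_sk,&0<s<\frac12,\\
\gamma k\log(1/k),&s=\frac12,\\
\beta_sk^{2-2s},&\frac12<s<1.
\end{cases}
\]

\begin{lemma}\label{lem:symbol}
As $k\downarrow0$, we have $m(k)\sim k^{2s}\omega(k)$. Consequently, as $\ell\to\infty$,
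\begin{equation}\label{eq:ratio}
\frac{m(r/\ell)}{m(1/\ell)}\longrightarrow r^{2\sigma}\qquad\text{uniformly for $r$ in bounded subsets of }[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
The function $|\wh q|^2$ is smooth, bounded, integrable, and positive at $0$. By \eqref{eq:Phi}, the constants $\kappa_s,\gamma,\beta_s$ are therefore finite and positive in their ranges.

For $s<1/2$, apply dominated convergence to $k^{-1-2s}m(k)=\int\Phi(1,\zeta)|\wh q(k\zeta)|^2\dd\zeta$. For $s>1/2$, apply monotone convergence to $\Phi(k,\zeta)/k^2\uparrow s|\zeta|^{2s-2}$. For $s=1/2$, the function $(|\wh q(\zeta)|^2-\gamma\mathbf 1_{\{|\zeta|<1\}})/|\zeta|$ is integrable, so \eqref{eq:Phi} gives
\[
m(k)=\gamma\int_{-1}^1\Phi(k,\zeta)\dd\zeta+O(k^2)
=\gamma\bigl(\sqrt{1+k^2}-1+k^2\operatorname{arsinh}(1/k)\bigr)+O(k^2).
\]
This proves the first assertion, and hence \eqref{eq:ratio} for each fixed $r$. The convergence is locally uniform because the functions are monotone in $r$ and the limit is continuous.
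\end{proof}

\subsection{Minimal width and the choice of scale}

\begin{lemma}\label{lem:width}
Let $\Omega\subset\R\times I$ be a bounded open convex set of minimal width $1$ and diameter $D$, and put $\theta=|\Omega|/D^2$. Let $L$ be the length of its horizontal projection and $H(x)$ the length of its section over $x$. Then
\[
|\{H>1-r\}|\ge rL\quad(0<r<1),\qquad L\le D\le\sqrt{L^2+1},\qquad \frac1{4L}\le\theta\le\frac1L .
\]
\end{lemma}

\begin{proof}
The support function of the open convex set $\Omega-\Omega$ is the width function of $\Omega$, which is at least $1$. So $\Omega-\Omega$ contains the open unit disc, and $\Omega$ has vertical chords of every length less than $1$. The concave function $H$, extended continuously to the closed projection, therefore equals $1$ at some point $x_0$. For every $x$ in the open projection, $H((1-r)x_0+rx)>1-r$. This proves the first claim, and integration in $r$ gives $L/2\le|\Omega|\le L$. The bounds on $D$ are immediate. Since $L\ge1$, they give $L^2\le D^2\le2L^2$, and the bounds on $\theta$ follow.
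\end{proof}

\begin{lemma}\label{lem:scale}
Let $W$ be a finite convex function with infimum $0$ on an open interval of length $L<\infty$. Let $f:(0,\infty)\to(0,\infty)$ be continuous and decreasing. Then there is $\ell\in(0,L]$ such that $\{W<f(\ell)\}$ is an open interval of length $\ell$.
\end{lemma}

\begin{proof}
For $c>0$, the set $\{W<c\}$ is a nonempty open interval. Its length is continuous in $c$, because $W$ takes the value $c$ at most twice. Thus $|\{W<f(\ell)\}|-\ell$ is continuous in $\ell$. It is positive for small $\ell$ and nonpositive for $\ell=L$.
\end{proof}

\subsection{A uniform gap for normalized convex potentials}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:gap}}]
Write $Q[u]=\Es_t[u]+\int Vu^2$. Let $\phi_1,\phi_2$ be orthonormal eigenfunctions for the first two eigenvalues $\mu_1,\mu_2$, and put $g=\mu_2-\mu_1$. In this proof, $C$ depends only on $t$.

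\step{Step 1. Localization.}
Trial functions supported in $\overline I$ give $0\le\mu_1\le\mu_2\le B:=\lambda_{2,t}(I)+1$. The potential vanishes at some $x_0\in\overline I$ and is at least $1$ on $J\setminus I$. By convexity, $V(x)\ge|x-x_0|$ whenever $x\in J$ and $|x-x_0|\ge1$. Hence $E=\{x\in J:V(x)<4B\}$ is an interval of length at most $8B$. Every unit vector $u$ in the span of $\phi_1,\phi_2$ satisfies
\begin{equation}\label{eq:localization}
Q[u]\le\mu_2\le B,\qquad\text{and therefore}\qquad\int_{J\setminus E}u^2\le\frac14 .
\end{equation}

\step{Step 2. The case $1/2<t<1$.}
The function $u\mapsto\norm{u_+}^2-\norm{u_-}^2$ is continuous and odd on the unit circle of the span, so we can choose $u$ there with $\norm{u_\pm}^2=1/2$. By \eqref{eq:localization} and the Sobolev embedding, $\int_Eu_\pm^2\ge1/4$ and $\norm u_\infty\le C$. Hence $\int_Eu_\pm\ge1/(4C)$. Since $Q[|u|]\ge\mu_1$, formula \eqref{eq:modulus} yields
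\[
g\ge Q[u]-Q[|u|]\ge8b_t(8B)^{-1-2t}(4C)^{-2}.
\]

\step{Step 3. The case $t=1$.}
Now $\phi_1,\phi_2$ belong to $C^2(\overline J)$ and vanish on $\partial J$. By \eqref{eq:localization}, there is $p\in E$ with $\phi_1(p)^2\ge1/(16B)$. Choose a unit vector $u=a\phi_1+b\phi_2$ with $u(p)=0$. Then
\[
u''=(V-\mu_1)u-gb\phi_2,\qquad (u'\phi_1-u\phi_1')'=-gb\phi_1\phi_2 .
\]
Integrating the second identity from an endpoint of $J$ to $p$ gives $|u'(p)\phi_1(p)|\le g$, so $|u'(p)|\le Cg$. On the interval $E$, of length at most $8B$, we have $|V-\mu_1|\le4B$ and $\int_E|\phi_2|\le\sqrt{8B}$. Gronwall's inequality for the first equation, started at $p$, gives $|u|\le Cg$ on $E$. Therefore $3/4\le\int_Eu^2\le Cg^2$. In both cases, $g\ge c_t>0$.

\step{Step 4. Positivity of $\gs_t$.}
Let $W\in C(\overline I)$ be convex. Subtracting a constant, assume $\min W=0$. Lemma~\ref{lem:scale} gives $\ell\le1$ and $x_1$ with $\{x\in I:W(x)<\ell^{-2t}\}=x_1+\ell I$. The potential $V(x)=\ell^{2t}W(x_1+\ell x)$ on $J=(I-x_1)/\ell$ satisfies the hypotheses above. Hence $\gap_t(I,W)=\ell^{-2t}\gap_t(J,V)\ge c_t$.
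\end{proof}

\section{Eigenvalue comparison on convex strips}\label{sec:comparison}

This section proves Theorem~\ref{thm:comparison}, whose notation and hypotheses we keep. Let $0<\eps<1$. The letter $C$ denotes constants depending only on $s,n,A$. The symbol $o(1)$ denotes quantities that tend to zero as $\ell\to\infty$, at a rate depending only on $s,n,A,\eps$.

\subsection{The shifted form and its truncation}

Put $\delta=m(1/\ell)=o(1)$ and $K=\{(x,z):(\ell x,z)\in\Omega\}$. Let $S(x)\subset I$ be the section of $K$ over $x\in J$, so that $|S(x)|=h(x)$. For $v\in L^2(\R\times I)$ define
\[
T[v]=\frac1\delta\int_\R\tau[v(x,\cdot)]\dd x,\qquad
R[v]=\frac1\delta\iint_{\R^2}\Phi(|\xi|/\ell,\zeta)\,|\wh v(\xi,\zeta)|^2\dd\xi\dd\zeta .
\]
These forms take values in $[0,\infty]$, and both are finite exactly when $v\in H^s(\R^2)$. If $v(x,z)=\ell^{1/2}u(\ell x,z)$, then Plancherel's theorem gives $\Es_s[u]-\Lambda\norm u^2=\delta(R[v]+T[v])$. We must therefore compare
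\[
\nu=\frac{\lambda_{n,s}(\Omega)-\Lambda}{\delta}\qquad\text{and}\qquad\mu=\lambda_{n,\sigma}(J_\eps,V).
\]
They are the $n$th eigenvalues of $R+T$ on $\Hs{s}{K}$ and of $Q[\psi]=\Es_\sigma[\psi]+\int V\psi^2$ on $\Hs{\sigma}{J_\eps}$. Since $I\subset J_\eps$, we have $\mu\le\lambda_{n,\sigma}(I)+A\le C$.

Set $\xi_*=\min\{|\xi|,2/\eps\}$, and introduce the truncated forms
\[
R_*[v]=\frac1\delta\iint_{\R^2}\Phi(\xi_*/\ell,\zeta)\,|\wh v|^2\dd\xi\dd\zeta\le R[v],\qquad
\Es_*[\psi]=\int_\R\xi_*^{2\sigma}|\wh\psi|^2\dd\xi\le\Es_\sigma[\psi].
\]
We abbreviate the product $\psi(x)q(z)$ to $\psi q$.

\begin{lemma}\label{lem:truncation}
If $\norm\psi\le1$ and $\norm{v-\psi q}^2\le C\delta$, then $R_*[v]=\Es_*[\psi]+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio} and \eqref{eq:Phi}, respectively,
\[
R_*[\psi q]=\int_\R\frac{m(\xi_*/\ell)}{m(1/\ell)}|\wh\psi|^2\dd\xi=\Es_*[\psi]+o(1),\qquad
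R_*[v-\psi q]\le C\Bigl(\frac2{\eps\ell}\Bigr)^{2s}=o(1).
\]
The claim follows because $R_*^{1/2}$ is a seminorm and $\Es_*[\psi]\le(2/\eps)^{2\sigma}$.
\end{proof}

\subsection{The averaging operator}

For $y\in I$, define the unitary operator $M_y$ and its average $M$ by
\[
M_yf(x)=(1+\eps)^{1/2}f\bigl((1+\eps)x-\eps y\bigr),\qquad M=\int_IM_y\dd y .
\]
Thus $M_y$ moves the mass at $x$ to $(x+\eps y)/(1+\eps)$, and $\norm{Mf}\le\norm f$. On functions of $(x,z)$, these operators act in $x$ only.

\begin{lemma}\label{lem:average}
Let $\psi\in L^2(J)$ and $v\in L^2(\R\times I)$. Then:
\begin{enumerate}
\item $\Es_\sigma[M\psi]\le(1+\eps)^2\Es_*[\psi]$ and $R[Mv]\le(1+\eps)^2R_*[v]$;
\item $\norm{M\psi}^2\ge\norm\psi^2-\eps\,\Es_*[\psi]$;
\item $T[Mv]\le T[v]$;
\item $M\psi$ vanishes outside $J_\eps$, and $\int V(M\psi)^2\le\int_J(V+A\eps)\psi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
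The operator $M$ is an average over an interval of length $\eps$, followed by a unitary dilation. Hence, for every measurable $F\ge0$,
\begin{equation}\label{eq:fourier}
\int F(|\xi|)\,|\wh{Mf}|^2\dd\xi=\int F\bigl((1+\eps)|\xi|\bigr)\chi(\xi)\,|\wh f|^2\dd\xi,\qquad
\chi(\xi)=\frac{\sin^2(\eps\xi/2)}{(\eps\xi/2)^2}.
\end{equation}
We have $\chi(\xi)\le\xi_*^2/\xi^2$. If $F(k)/k^2$ is nonincreasing, it follows that
\[
F\bigl((1+\eps)|\xi|\bigr)\chi(\xi)\le(1+\eps)^2F(\xi_*).
\]
Taking $F(k)=k^{2\sigma}$, and then $F(k)=\Phi(k/\ell,\zeta)$ for each $\zeta$, proves (i). Since $1<2\sigma\le2$,
\[
1-\chi(\xi)\le\min\{(\eps\xi/2)^2,1\}=(\eps\xi_*/2)^2\le(\eps\xi_*/2)^{2\sigma}\le\eps\,\xi_*^{2\sigma}.
\]
So \eqref{eq:fourier} with $F=1$ proves (ii).

For (iii), we may assume $T[v]<\infty$, that is, $v\in L^2(\R;\Hs{s}{I})$. On this space $T$ is a continuous nonnegative quadratic form, and $T[M_yv]=T[v]$. Jensen's inequality gives (iii).

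Finally, each $M_y\psi$ vanishes outside $J_\eps$. By the convexity of $V$ and the bound $V(y)\le A$,
\[
\int V(M_y\psi)^2=\int_JV\Bigl(\frac{x+\eps y}{1+\eps}\Bigr)\psi(x)^2\dd x\le\int_J(V+A\eps)\psi^2 .
\]
Since $(M\psi)^2\le\int_I(M_y\psi)^2\dd y$, this proves (iv).
\end{proof}

\subsection{The two min--max inequalities}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:comparison}}]
We take $\eps$ small in terms of $s,n,A$. We then take $\ell$ so large that every $o(1)$ term below is at most $\eps$ in absolute value.

\step{Step 1. From the interval to the domain.}
For $y\in I$ we have $2s(1-h(y))\le h(y)^{-2s}-1\le A\delta/\Lambda$. Every section over $I$ therefore contains $S_0=(1-A\delta/(s\Lambda))I$. Thus
\[
I\times S_0\subset K,\qquad \delta^{-1}\Lambda\bigl(|S_0|^{-2s}-1\bigr)=2A+o(1)\le3A .
\]
Let $\psi$ be a unit vector in the span of the first $n$ eigenfunctions of $Q$. For $x\in J$ put
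\[
S_\eps(x)=\frac{S(x)+\eps S_0}{1+\eps},\qquad v(x,z)=\psi(x)\,q_{S_\eps(x)}(z).
\]
For $y\in I$, the function $M_yv$ can be nonzero only at points of the form
\[
\frac{(x,z)+\eps(y,z_0)}{1+\eps},\qquad (x,z)\in K,\quad z_0\in S_0 .
\]
These points lie in $K$ by convexity, so $Mv$ vanishes outside $K$.

The equality case of \eqref{eq:section} and the convexity of $r\mapsto r^{-2s}$ give
\[
T[v]=\int\delta^{-1}\Lambda\bigl(|S_\eps(x)|^{-2s}-1\bigr)\psi(x)^2\dd x\le\int V\psi^2+3A\eps\le C .
\]
By the second inequality in \eqref{eq:stability}, $\norm{v-\psi q}^2\le C\delta$. Lemma~\ref{lem:truncation} and Lemma~\ref{lem:average}(i)--(iii) now yield
\begin{gather*}
(R+T)[Mv]\le(1+\eps)^2\bigl(\Es_\sigma[\psi]+o(1)\bigr)+\int V\psi^2+3A\eps\le\mu+C\eps,\\
\norm{Mv}\ge\norm{M\psi}-\norm{v-\psi q}\ge1-C\eps .
\end{gather*}
In particular, the linear map $\psi\mapsto Mv$ is injective on the span and takes values in $\Hs{s}{K}$. By the min--max principle, $\nu\le(\mu+C\eps)/(1-C\eps)^2$. Hence $\nu\le\mu+C\eps$, and in particular $\nu\le C$.

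\step{Step 2. From the domain to the interval.}
Let $v$ be a unit vector in the span of the first $n$ eigenfunctions of $R+T$, so that $R[v]+T[v]\le\nu\le C$. Put $\psi(x)=\ip{v(x,\cdot)}{q}$. Then $\psi\in L^2(J)$ and $|\psi(x)|\le\norm{v(x,\cdot)}$. Applying \eqref{eq:section} and \eqref{eq:stability} on each section, we get
\[
\int_JV\psi^2\le T[v],\qquad 1-\norm\psi^2=\norm{v-\psi q}^2\le C\delta .
\]
Lemma~\ref{lem:truncation} gives $\Es_*[\psi]\le R[v]+o(1)\le C$. By Lemma~\ref{lem:average}(i), (ii) and (iv), the function $M\psi$ belongs to $\Hs{\sigma}{J_\eps}$ and satisfies
\[
Q[M\psi]\le(1+\eps)^2\bigl(R[v]+o(1)\bigr)+T[v]+A\eps\le\nu+C\eps,\qquad
\norm{M\psi}^2\ge1-C\eps .
\]
So the linear map $v\mapsto M\psi$ is injective on the span, and the min--max principle gives $\mu\le\nu+C\eps$.
\end{proof}

\section{The optimal gap among planar convex domains}\label{sec:optimization}

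We shall prove that, for every $0<s<1$,
\begin{equation}\label{eq:goal}
\lim_{\theta\downarrow0}\frac{G_s(\theta)}{\omega(\theta)}=\gs_\sigma .
\end{equation}
The limit is positive by Proposition~\ref{prop:gap}. In view of \eqref{eq:lavine}, this is the asymptotic formula of Theorem~\ref{thm:main}.

\subsection{The upper bound and thin rectangles}\label{sec:upper}

Let $U\in C(\overline I)$ be convex. Adding a constant does not change its gap, so assume $U\ge0$. For large $\ell$, the set
\[
\Omega_\ell=\{(\ell x,z):x\in I,\ |z|<h_\ell(x)/2\},\qquad h_\ell=1-\frac{m(1/\ell)}{2s\Lambda}\,U,
\]
is an open convex subset of $\R\times I$. By Taylor's formula, its potential $V_\ell$ at scale $\ell$ converges to $U$ uniformly on $I$. Hence $\lambda_{n,\sigma}(I,V_\ell)\to\lambda_{n,\sigma}(I,U)$. Here $J_\eps=J=I$ for every $\eps$, so Theorem~\ref{thm:comparison} with $A=1+\max U$ gives
\begin{equation}\label{eq:expansion}
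\lambda_{n,s}(\Omega_\ell)=\Lambda+m(1/\ell)\bigl(\lambda_{n,\sigma}(I,U)+o(1)\bigr),\qquad \ell\to\infty .
\end{equation}

The area and the diameter of $\Omega_\ell$ are continuous in $\ell$, and both are asymptotic to $\ell$. So $\theta_\ell=|\Omega_\ell|/(\diam\Omega_\ell)^2$ is continuous, and $\theta_\ell\sim1/\ell$. By \eqref{eq:expansion} and Lemma~\ref{lem:symbol},
\begin{equation}\label{eq:competitor}
\frac{(\diam\Omega_\ell)^{2s}\gap_s(\Omega_\ell)}{\omega(\theta_\ell)}\longrightarrow\gap_\sigma(I,U).
\end{equation}
On each half-line $[\ell_1,\infty)$, the function $\theta_\ell$ takes all sufficiently small positive values. Taking the infimum over $U$, we conclude that $\limsup_{\theta\downarrow0}G_s(\theta)/\omega(\theta)\le\gs_\sigma$.

For $U=0$, the domain $\Omega_\ell$ is the rectangle $\ell I\times I$. Thus \eqref{eq:competitor} shows that thin rectangles attain the constant $\gs_\sigma$ if and only if $\gs_\sigma=\gap_\sigma(I,0)$. For $s\ge1/2$, this equality is \eqref{eq:lavine}.

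\subsection{The lower bound}

\begin{proof}[\textbf{End of the proof of Theorem~\ref{thm:main}}]
Let $C$ and $\eps_0$ be valid in Theorem~\ref{thm:comparison} for $A=1$ and $n=1,2$. Fix $\eps\in(0,\eps_0)$ with $2C\eps<c_\sigma$, and let $\ell_0>0$ be a corresponding threshold. Let $\Omega$ be a bounded open convex set with diameter $D$ and $|\Omega|/D^2=\theta$. The quantities $\theta$ and $D^{2s}\gap_s(\Omega)$ are invariant under similarities, so we may place $\Omega$ as in Lemma~\ref{lem:width} and use its notation $L,H$. All smallness conditions on $\theta$ below depend only on $s$ and $\eps$.

\step{Step 1. The scale of the domain.}
The function $W=\Lambda(H^{-2s}-1)$ is convex, and $\inf W=0$ by Lemma~\ref{lem:width}. After a horizontal translation, Lemma~\ref{lem:scale} gives $\ell\in(0,L]$ with
\[
\{W<m(1/\ell)\}=\ell I .
\]
The potential of $\Omega$ at this scale satisfies $\inf V=0$ and $\{V<1\}=I$, and $|J|=L/\ell$.

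Define $r\in(0,1)$ by $\Lambda((1-r)^{-2s}-1)=m(1/\ell_0)$. If $\ell<\ell_0$, then Lemma~\ref{lem:width} gives
\[
\ell_0>\ell\ge|\{W<m(1/\ell_0)\}|=|\{H>1-r\}|\ge rL\ge\frac r{4\theta}.
\]
Hence $\ell\ge\ell_0$ as soon as $\theta\le r/(4\ell_0)$.

\step{Step 2. Comparison of the gaps.}
Put $g=\gap_\sigma(J_\eps,V)$. Theorem~\ref{thm:comparison} and Proposition~\ref{prop:gap} give
\[
\frac{\gap_s(\Omega)}{m(1/\ell)}\ge g-2C\eps,\qquad g\ge c_\sigma .
\]
By \eqref{eq:ratio} on $[0,1]$, we may assume that $\ell_0$ was chosen large enough for the first inequality in
\[
\gs_\sigma\frac{m(1/L)}{m(1/\ell)}\le\gs_\sigma\Bigl(\frac\ell L\Bigr)^{2\sigma}+\eps\le g+\eps .
\]
The second inequality follows from \eqref{eq:scaling}, since $|J_\eps|\le L/\ell$. Dividing, we obtain
\[
\frac{\gap_s(\Omega)}{\gs_\sigma\,m(1/L)}\ge\frac{g-2C\eps}{g+\eps}\ge\frac{c_\sigma-2C\eps}{c_\sigma+\eps}.
\]

\step{Step 3. Conclusion.}
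Since $\eps$ is arbitrarily small, $\gap_s(\Omega)\ge(\gs_\sigma-o(1))\,m(1/L)$ as $\theta\downarrow0$, uniformly in $\Omega$. We have $D\ge L$ and $\theta\le1/L\le4\theta$, and $\omega$ is increasing near $0$. Lemma~\ref{lem:symbol} therefore gives
\begin{equation}\label{eq:lower}
D^{2s}\gap_s(\Omega)\ge(\gs_\sigma-o(1))\,\omega(1/L)\ge(\gs_\sigma-o(1))\,\omega(\theta).
\end{equation}
Together with Section~\ref{sec:upper}, this proves \eqref{eq:goal} and all of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The same argument recovers two further theorems of \cite{Chen}. Formula \eqref{eq:expansion} with $U=0$, combined with Lemma~\ref{lem:symbol} and a dilation, is the expansion of every fixed eigenvalue of a thin rectangle \cite[Theorem~1.1]{Chen}.

For the limiting shape \cite[Theorem~1.5]{Chen}, take a sequence of domains, placed as above, with $\theta\to0$ and $D^{2s}\gap_s(\Omega)/G_s(\theta)\to1$. By \eqref{eq:goal} and \eqref{eq:lower}, $\omega(1/L)/\omega(\theta)\to1$. Since $1/4\le\theta L\le1$, the explicit form of $\omega$ gives $\theta L\to1$. The image of $\Omega$ under $(x,z)\mapsto(x/D,z/(\theta D))$ has area $1$ and lies in an axis-parallel rectangle whose sides $L/D$ and $1/(\theta D)$ tend to $1$. The uncovered part of this rectangle has area tending to zero, so eventually it contains no quarter disc of a given radius. After translations, the closures of the images thus converge to the unit square in Hausdorff distance.
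\end{remark}

\section{AI disclosure}

The proofs and the text of this paper were produced by an AI model. The author of \cite{Chen} had no part in its preparation.

\end{document}
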